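\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Pools}{\textsc{ThreePools}}
\newcommand{\Halve}{\textsc{Halve}}
\newcommand{\Blind}{\textsc{BlindOracle}}

\title{Learning-Augmented Online Caching for Every Loss and Every Cache Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the caching model of Lykouris and Vassilvitskii, each request carries a prediction of when its page will return. The optimal competitive ratio in this model is known for one measure of prediction error, the $\ell_1$ loss, and algorithms are designed for one cache size $k$ at a time. We show that neither the loss nor the cache size has to be chosen in advance. First, we give a simple randomized algorithm whose competitive ratio is optimal, up to an absolute constant, for every monotone loss function at once, and we give a formula for this ratio. The algorithm is even optimal instance by instance: its cost on any input is at most a constant times what every algorithm must pay on some input with the same offline optimum and with errors that are, one for one, no larger. Second, we give a black-box combiner that turns any family of caching algorithms, one for each cache size, into a single stack algorithm at the loss of a factor $4$. Together these give one online ordering of the pages whose first $k$ entries are an asymptotically optimal cache for every $k$, every loss and every error level. Even without predictions, this appears to be the first $O(\log k)$-competitive stack algorithm.
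\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A learning-augmented algorithm receives predictions along with its input, and its competitive ratio is bounded in terms of how wrong they are. Such a bound presupposes a way to measure error. The choice is rarely dictated by the problem, and an algorithm tuned to one measure may be poor under another. One would like a single algorithm that is right for all of them.

We study this question for \emph{online caching}, in the model of Lykouris and Vassilvitskii \cite{LV18}. A cache holds $k$ pages, a requested page must be brought into the cache, and each eviction costs one. Request $t$ comes with a prediction $h_t$ of the time $y_t$ at which the same page is next requested. Without predictions, the best randomized competitive ratio is $H_k=\Theta(\log k)$ \cite{FKLMSY91,ACN00}. With exact predictions, the offline optimum $\OPT$ is attainable.

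The model was introduced for a general loss function, but later work concentrated on the $\ell_1$ loss $\eta=\sum_t|h_t-y_t|$. Rohatgi \cite{Roh20} improved the original upper bound and proved a logarithmic lower bound. Wei \cite{Wei20} analyzed \Blind{}, which evicts the page predicted to return last. By combining it with a classical algorithm, he obtained the ratio
\[ O\Big(1+\min\Big(\frac{\eta}{k\cdot\OPT},\ \log k\Big)\Big). \]
Very recently, Skachkov, Ponomaryov, Dorn and Demin \cite{SPDD26} determined the optimal randomized ratio for this loss, which is
\begin{equation}\label{eq:l1}
\Theta\Big(1+\min\Big(\log\Big(1+\frac{\eta}{k\cdot\OPT}\Big),\ \log k\Big)\Big).
\end{equation}

Two limitations remain. The first is the loss. Suppose that every prediction is off by at most $k$, apart from $O(\OPT)$ outliers. Then $\eta/\OPT$ can be arbitrarily large, and \eqref{eq:l1} promises only $O(\log k)$. We will see that a constant ratio is achievable on such inputs.

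The second limitation is the cache size. LRU, \Blind{} and the offline optimal rule are \emph{stack algorithms} \cite{MGST70}: each maintains one ordering of the pages, and its cache of size $k$ consists of the first $k$ entries. A stack algorithm need not know $k$, never misses more often when given more memory, and can run all levels of a memory hierarchy at once. Marking algorithms and black-box combinations give up this property, because their phases, or the algorithm they currently follow, depend on $k$.

\subsection{Our Contribution}

We remove both limitations. Logarithms are binary unless written $\ln$. Our starting point is the following statistic of an input:
\begin{quote}
$\kappa$ is the largest integer $r$ with $1\le r\le\log k$ such that at least $2^r\cdot\OPT$ predictions are off by $rk$ or more. If there is no such $r$, then $\kappa=1$.
\end{quote}
We show that $\kappa$ determines how useful the predictions are. The upper bound comes from an algorithm we call \Pools{}, which evicts at random from three sets of pages in rotation. It has no parameters, and it uses the predictions only by comparing them with one another.

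\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, on every input, the expected cost of \Pools{} is at most $C\kappa\cdot\OPT$.
\end{theorem}

Call $h_t-t$ the \emph{predicted gap} and $y_t-t$ the \emph{true gap} of request $t$. A \emph{loss} is any function $\ell(a,b)\in[0,\infty]$ of a predicted gap $a$ and a true gap $b$ such that $\ell(a,a)=0$, and $\ell(a,b')\le\ell(a,b)$ whenever $b'$ lies between $a$ and $b$. It need not be symmetric, convex, or a function of $a-b$. Put
\[ \eta_\ell=\sum_t\ell(h_t-t,\,y_t-t),\qquad \ell^*(w)=\inf_{|a-b|\ge w}\ell(a,b). \]
Let $\rho_\ell(k,\eps)$ be the largest integer $r$ with $1\le r\le\log k$ and $2^r\ell^*(rk)\le\eps$, or $1$ if there is none.

\begin{corollary}\label{cor:loss}
For every loss $\ell$ and every $\eps>0$, \Pools{} is $C\rho_\ell(k,\eps)$-competitive on the inputs with $\eta_\ell\le\eps\cdot\OPT$.
\end{corollary}

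Theorem~\ref{thm:lower} below shows that $\rho_\ell$ is the optimal ratio up to an absolute constant. Here are some values, each up to constant factors and capped at $\log k$.
\begin{center}
\begin{tabular}{ll}
\toprule
Loss & Optimal ratio\\
\midrule
$|a-b|^p$, for fixed $p>0$ & $\log(2+\eps/k^p)$\\
$1$ if $a\ne b$, and $0$ otherwise & $\log(2+\eps)$\\
$\infty$ if $|a-b|>w$, and $0$ otherwise & $1+w/k$\\
$1$ if $|a-b|>w$, and $0$ otherwise & $w/k+\log(2+\eps)$\\
$|\log(a/b)|$ & $\log k$ for every $\eps>0$\\
\bottomrule
\end{tabular}
\end{center}
The case $p=1$ is \eqref{eq:l1}. The last row says that small relative error, by itself, gives no asymptotic improvement in the worst case.

Our second result is a combiner. The classical combiners \cite{FKLMSY91,BB00} merge algorithms for one cache size. Ours merges algorithms for different sizes and keeps their caches nested.

\begin{theorem}\label{thm:stack}
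For each $k\ge1$, let $\cA_k$ be an online algorithm for cache size $k$, possibly randomized and possibly using predictions. There is a randomized online stack algorithm such that, for every input and every $k$, its cache of size $k$ has expected cost at most
\[ 4\,\E[\ALG_{\cA_k}]+O(k^3\log 2k). \]
\end{theorem}

Writing $\kappa_k$ and $\OPT_k$ for the values of $\kappa$ and $\OPT$ at cache size $k$, we obtain:

\begin{corollary}\label{cor:stack}
There is a single randomized stack algorithm whose cache of size $k$ has expected cost at most $4C\kappa_k\OPT_k+O(k^3\log2k)$, for every input and every $k$. There is also a stack algorithm that uses no predictions and is $4H_k$-competitive for every $k$.
\end{corollary}

Finally, we state the lower bound. Say that an input $I'$ is \emph{dominated} by an input $I$ if the inexact predictions of $I'$ can be matched to distinct predictions of $I$ in the following way: a prediction with gaps $(a,b')$ is matched to one with gaps $(a,b)$, where $b'$ lies between $a$ and $b$. In that case $\eta_\ell(I')\le\eta_\ell(I)$ for all losses $\ell$ simultaneously.

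\begin{theorem}\label{thm:lower}
Let $\cA$ be any randomized online algorithm for cache size $k$.
\begin{enumerate}
\item[(a)] For every input $I$ there is an input $I'$, dominated by $I$ and with $\OPT(I')=\OPT(I)$, on which the expected cost of $\cA$ is at least $\kappa(I)\OPT(I)/8$.
\item[(b)] For every loss $\ell$ and every $\eps>0$, the competitive ratio of $\cA$ on the inputs with $\eta_\ell\le\eps\cdot\OPT$ is at least $\rho_\ell(k,\eps)/8$, whatever additive constant is allowed.
\end{enumerate}
\end{theorem}

The algorithm $\cA$ may be designed for the particular $I$, or for the particular $\ell$ and $\eps$. So knowing the loss, or even the full list of errors, is worth at most a constant factor. Part (a) has to vary the input, since an algorithm designed for $I$ can be optimal on $I$ itself.

\subsection{Related Work}

Lykouris and Vassilvitskii \cite{LV18} bound their algorithm in terms of a quantity called the spread of the loss, which gives ratios polynomial in the error for the absolute and squared losses. Emek, Kutten and Shi \cite{EKS21} bound the excess cost linearly in the number of wrong predictions. Other forms of prediction are studied in \cite{ACEPS20,ABE23}, and weighted caching in \cite{BCKPV22}. Theorem~\ref{thm:lower}(a) is modeled on the order-oblivious instance optimality of Afshani, Barbay and Chan \cite{ABC17}.

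\Pools{} builds on randomized marking \cite{FKLMSY91}. The idea of gaining a factor $1/k$ by evicting at random from the whole cache is Rohatgi's \cite{Roh20}. Rotating among a trusting, a random and a correcting rule appears in \cite{SPDD24}, where it gives a square-root dependence on $\eta/(k\cdot\OPT)$. Our hard inputs repeat the pages seen so far between new arrivals, as do those of \cite{FKLMSY91,Roh20}.

Stack algorithms were introduced by Mattson, Gecsei, Slutz and Traiger \cite{MGST70}. Online management of a memory hierarchy is studied in \cite{AACS87,CN00}. Our combiner uses randomized doubling, as in incremental approximation \cite{CKNY08}, and multiplicative weights with switching costs \cite{BB00}. The weights serve to meet many constraints at once, as in Blackwell's approachability theorem \cite{Bla56}.

\subsection{Recent Developments}

The algorithm of \cite{SPDD26} is exactly optimal under perfect predictions and exactly $H_k$-competitive in the worst case. Our bounds are tight only up to constant factors, and we claim no improvement for the $\ell_1$ loss at a single cache size. For fixed $k$, the combiner of \cite{BB00} merges the two algorithms at the loss of a factor $1+\gamma$ and an additive $O(k/\gamma)$.

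Coester, Tudose and Turoczy \cite{CTT26} point out that the $\ell_1$ loss is unstable. Changing one request in a perfectly predicted sequence can make this loss unbounded and can drive the ratio of Wei's algorithm to $\Omega(\log k)$. \Pools{} does not have this weakness. Changing one request alters at most three of the $y_t$, so after $d$ changes its ratio is $O(\log(2+d/\OPT))$.

\section{Preliminaries}

\subsection{Setup and Notation}

An input consists of requests $\sigma_1,\ldots,\sigma_n$ and integer predictions $h_t>t$, and it is fixed before any random choices are made. We identify a request with its time $t$. We set $y_t=n+1$ if $\sigma_t$ is not requested again. The values $y_t\le n$ are distinct, and they are exactly the times that are not the first request to a page.

The cache starts empty, and the cost $\ALG$ is the number of evictions. An algorithm is $c$-competitive if $\E[\ALG]\le c\cdot\OPT$ plus a constant that does not depend on the input. When $\OPT=0$ our bounds for a fixed $k$ are trivial, so we assume $\OPT\ge1$ there.

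An algorithm is \emph{lazy} if it loads only the requested page and evicts only on a miss with a full cache. Any algorithm $V$ can be simulated by a lazy algorithm $L$ at no greater cost: when $L$ must evict, it picks a page that is absent from the updated cache of $V$. The number of pages held by $L$ but not by $V$ starts at zero, grows only when $V$ evicts, and drops by one whenever $L$ evicts. We may therefore describe non-lazy algorithms, and assume laziness when convenient.

\subsubsection{Phases}

Split the requests greedily into maximal intervals containing at most $k$ distinct pages, called \emph{phases}. During phase $j\ge2$, the $k$ pages of phase $j-1$ are \emph{old}, and any other requested page is \emph{clean}. An old page is \emph{unmarked} until it is requested in phase $j$. Its prediction is the one given at its last request in phase $j-1$.

Let $c_j$ be the number of clean pages in phase $j$. Phases $j-1$ and $j$ together contain $k+c_j$ distinct pages, so every algorithm makes at least $c_j$ evictions during them. Hence
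\begin{equation}\label{eq:clean}
\sum_{j\ge2}c_j\le2\,\OPT.
\end{equation}
At any moment in a phase, $c$ denotes the number of clean pages so far and $u$ the number of unmarked pages, both taking the current request into account. The first request of the phase is clean, and $(k-u)+c\le k$. Thus $1\le c\le u$.

\subsubsection{ThreePools}

The first phase needs no evictions. In a later phase, the cache consists of the old pages and the clean pages seen so far, minus a set of old pages called \emph{holes}. There will always be at least $c$ holes, and the page just requested will never be one, so this cache is legal.

Let $q$ be the least power of two with $q\ge c$. An \emph{epoch} is a maximal part of the phase in which $q$ is constant. The algorithm uses one procedure, whose argument is a set $P$ of old pages called the \emph{pool}.
\begin{quote}
$\Halve(P)$: Let the holes be a uniformly random $q$-subset of $P$. Whenever a page of $P$ is requested, delete it from $P$, and if it was a hole, replace it by a uniformly random non-hole of $P$. Return once $P$ has at most half its initial size.
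\end{quote}
At the first request of each epoch, \Pools{} drops whatever it was doing and starts running \emph{rounds} $i=1,2,\ldots$. Round $i$ calls \Halve{} on each of the following pools in turn, where each pool is formed when its call begins:
\begin{enumerate}
\item the $\min(u,2^{i+1}q)$ unmarked pages with the largest predictions, with ties broken by page name;
\item all old pages other than the one just requested;
\item all unmarked pages.
\end{enumerate}
As soon as $u\le8q$, which may be immediately, the rounds stop. For the rest of the epoch the holes are exactly the unmarked pages.

Informally, the first pool waits until a well-predicted page with a late prediction returns. The second pool lets time pass cheaply, so that the pages with earlier predictions return too. The third pool disposes of the few that remain.

\subsection{From Errors to Exceptions}

Our analysis depends only on the order of the predictions. Call a set $B$ of requests a \emph{$w$-exception set} if, for all $s,t\notin B$ with $h_s\le h_t$, at most $w$ requests $v$ satisfy $y_t<y_v<y_s$.

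\begin{lemma}\label{lem:exc}
For $w>0$, the set $B=\{t:|h_t-y_t|\ge w\}$ is a $2w$-exception set.
\end{lemma}

\begin{proof}
If $s,t\notin B$ and $h_s\le h_t$, then $y_s<h_s+w\le h_t+w<y_t+2w$. The values $y_v<y_s$ are distinct integers, so at most $2w$ of them exceed $y_t$.
\end{proof}

\section{An Analysis of \Pools{}}

The pools, and the times at which calls, rounds and epochs begin and end, are determined by the input. Only the holes are random.

\begin{lemma}\label{lem:halve}
A call to \Halve{}, whether or not it finishes, makes at most $3q$ evictions in expectation.
\end{lemma}

\begin{proof}
Calls are made only while $k\ge u>8q$, so the initial size $s$ of the pool is at least $4q$. The pool never has fewer than $\lfloor s/2\rfloor\ge2q$ pages, so replacements are always possible. Drawing the initial holes costs at most $q$. By symmetry, the holes remain a uniformly random $q$-subset of the current pool. There are at most $s$ deletions, each from a pool of more than $s/2$ pages, so each one hits a hole with probability at most $2q/s$.
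\end{proof}

\begin{lemma}\label{lem:rounds}
Let $B$ be a $w$-exception set. Consider a phase in which $m$ of the old pages received their predictions at requests in $B$. In each epoch of this phase, the number of rounds started is at most
\[ \min\big(\log k,\ 2\log(1+m/q)+3w/k+6\big). \]
\end{lemma}

\begin{proof}
The third call of a completed round at least halves $u$, and a round starts only if $u>8q$. This gives the first bound.

For the second, call those $m$ old pages \emph{exceptional}. Let $i$ be the least positive integer with $2^iq>m$, so that $i\le1+\log(1+m/q)$. Put $J=\lfloor3w/k\rfloor+4$. We may assume that rounds $1,\ldots,i+J$ are completed, as otherwise we are done. We claim that
\begin{equation}\label{eq:few}
u\le2^{i+2}q\quad\text{at the end of round } i+J.
\end{equation}

Let $P$ be the first pool of round $i$, as initially formed. If $P$ contains all unmarked pages, then \eqref{eq:few} is clear. Otherwise $|P|=2^{i+1}q$, and $2^iq>m$ pages of $P$ are requested during the call. One of them is not exceptional. Let $t\notin B$ be its last request in the previous phase. Then time $y_t$ falls within round $i$.

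The second call of a completed round lasts at least $(k-1)/2\ge k/3$ requests. Rounds $i+1,\ldots,i+J$ therefore contain at least $Jk/3>w+k$ requests. These all lie in one phase, so at most $k$ of them are the first request to a page. More than $w$ of them thus occur at times of the form $y_v$, and these times exceed $y_t$.

Now suppose that some page outside $P$ is not exceptional and is still unmarked at the end of round $i+J$. Let $s\notin B$ be its last request. The page was unmarked when $P$ was formed, so $h_s\le h_t$. But more than $w$ requests $v$ satisfy $y_t<y_v<y_s$, which contradicts the definition of $B$. Hence every page still unmarked lies in $P$ or is exceptional. This gives $u\le2^{i+1}q+m$ and proves \eqref{eq:few}.

Each further completed round halves $u$, so at most $i$ further rounds start. The total is at most $2i+J$.
\end{proof}

\begin{proposition}\label{prop:upper}
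For every $w\ge0$ and every $w$-exception set $B$, \Pools{} satisfies
\[ \E[\ALG]=O\Big(\OPT\cdot\min\Big(\log2k,\ 1+\frac wk+\log\Big(1+\frac{|B|}{\OPT}\Big)\Big)\Big). \]
\end{proposition}

\begin{proof}
An epoch costs at most $9q$ per round by Lemma~\ref{lem:halve}, and at most $8q$ after the rounds stop. When phase $j$ ends, at most $c_j$ further evictions remove the old pages that were not requested in it.

In phase $j$ the parameter $q$ takes the values $1,2,4,\ldots,Q$, where $c_j\le Q<2c_j$. The first bound of Lemma~\ref{lem:rounds} shows that the phase costs $O(c_j\log2k)$. Together with \eqref{eq:clean}, this gives the first term of the minimum.

For the second term, let $m_j$ be the number of exceptional old pages in phase $j$. We have
\[ \log(1+m_j/q)\le\log(1+m_j/c_j)+\log(Q/q),\qquad \sum_q q\le2Q,\qquad \sum_q q\log(Q/q)\le2Q. \]
So the phase costs $O\big(c_j(1+w/k+\log(1+m_j/c_j))\big)$. Different phases use different predictions, so $\sum_jm_j\le|B|$. With $x=\sum_jc_j$, concavity of the logarithm gives
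\[ \sum_jc_j\log(1+m_j/c_j)\le x\log(1+|B|/x)\le2\,\OPT\cdot\log(1+|B|/\OPT). \]
The last step uses \eqref{eq:clean} and the fact that $x\log(1+|B|/x)$ is nondecreasing in $x$.
\end{proof}

\begin{remark*}
The proposition also covers error measures based on order. If deleting $m$ predictions leaves the rest in the correct order, then taking $w=0$ gives the ratio $O(\log(2+m/\OPT))$.

Next, suppose there are $M$ \emph{inversions}, that is, pairs $(i,j)$ with $y_i<y_j$ and $h_i\ge h_j$. Let $B$ consist of the requests involved in at least $k$ inversions, so that $|B|\le2M/k$. If $h_s\le h_t$, then every $v$ with $y_t<y_v<y_s$ forms an inversion with $s$ or with $t$. Hence $B$ is a $2k$-exception set, and the ratio is $O(\log(2+M/(k\cdot\OPT)))$.
\end{remark*}

\section{Combining Across Cache Sizes}\label{sec:stack}

In this section we count misses, and we start every cache of size $k$ with the first $k$ pages of an infinite list of dummy pages that are never requested. This changes the cost of a lazy algorithm by at most $k$. A \emph{stack algorithm} maintains caches $S_1\subset S_2\subset\cdots$ with $|S_k|=k$, each of which changes only on a miss, by exchanging one page for the requested page. The \emph{depth} of a page is the least $k$ such that the page lies in $S_k$. A miss of $S_k$ is also a miss of every smaller cache.

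We make the algorithms $\cA_g$ lazy and condition on their random choices. Let $A_g$ be the cache of $\cA_g$, and let $a_g(t)\in\{0,1\}$ indicate whether it misses at time $t$.

The difficulty is that an eviction from a large cache can force the same eviction on all smaller caches. If every $S_k$ tried to follow $\cA_k$, these forced evictions could add up over all larger sizes. We therefore follow only a sparse random set of the algorithms, and we choose its distribution online.

\subsection{Following a Set of Guides}

Let $G=\{g_1<\cdots<g_s\}$ be a set of sizes with $g_1=1$, called \emph{guides}. The $i$-th \emph{band} consists of the sizes $k$ with $g_i\le k<g_{i+1}$, where $g_{s+1}=\infty$.

To serve a request, first let all the $\cA_g$ serve it. Then process the bands from the last to the first. A cache $S_k$ in band $i$ that misses acts as follows.
\begin{itemize}
\item If $i<s$ and $S_{g_{i+1}}$ evicts a page that lies in $S_k$, then $S_k$ evicts the same page. This eviction is \emph{forced}.
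\item Otherwise, $S_k$ evicts its deepest page outside $A_{g_i}$, with depths measured before the request. This eviction is \emph{free}.
\end{itemize}
A page outside $A_{g_i}$ exists because $k\ge g_i$ and the requested page is in $A_{g_i}\setminus S_k$.

Let $G[k]$ consist of the guide of the band containing $k$ and all larger guides. The set of guides may change between requests, and we write $G_t$ for the set used at time $t$.

\begin{lemma}\label{lem:guides}
The caches remain nested. Consider an interval of time in which $G_t\subseteq\{1,\ldots,K\}$ and the set $G_t[k]$ changes $N$ times. The number of misses of $S_k$ in this interval is at most
\[ \sum_t\sum_{g\in G_t[k]}a_g(t)+K^2(N+1). \]
\end{lemma}

\begin{proof}
For nestedness, it suffices to show that if $S_{k+1}$ evicts a page $p\in S_k$, then so does $S_k$. If $k+1$ is a guide, this is the first rule. Otherwise $k$ and $k+1$ lie in the same band $i$. If the eviction from $S_{k+1}$ is forced, then $p$ is forced out of $S_k$ too. If it is free, then nothing is forced out of $S_k$. In that case $p$ is the deepest page of $S_{k+1}$ outside $A_{g_i}$, so it is also the deepest such page of $S_k$.

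When $S_k$ misses, so does the cache of the smallest guide in $G[k]$. A forced eviction at one guide implies a miss at the next, and evictions at the last guide are free. So each miss of $S_k$ is accompanied by a free eviction from $S_g$ for some $g\in G[k]$.

While $g$ is a guide, consider the potential $|A_g\setminus S_g|\in[0,g]$. A miss of $\cA_g$ raises it by at most one. A miss of $S_g$ lowers it by one if the eviction is free, and does not raise it if the eviction is forced. So during any stretch of time in which $g$ is a guide, $S_g$ makes at most $g+\sum_ta_g(t)$ free evictions. Sum this over $g\in G_t[k]$ and over the $N+1$ stretches in which $G_t[k]$ is constant.
\end{proof}

\subsection{Sampling the Guides}

Given positive weights $\lambda_1,\ldots,\lambda_K$, let $\Lambda_j=\lambda_1+\cdots+\lambda_j$ and $\Lambda_0=0$. Draw $U$ uniformly from $[0,1)$ and set
\[ n_j=\lfloor\ln\Lambda_j-U\rfloor,\qquad n_0=-\infty,\qquad G=\{g\le K:n_g>n_{g-1}\}. \]
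Then $1\in G$. For $k\le K$ we have $G[k]=\{g\in G:n_g\ge n_k\}$.

\begin{lemma}\label{lem:sample}
With all sums taken over $k\le K$, the following hold.
\begin{enumerate}
\item[(a)] For every $g\le K$, we have $\sum_k\lambda_k\Pr[g\in G[k]]\le e\lambda_g$.
\item[(b)] Suppose that $\lambda_j/2\le\lambda'_j\le2\lambda_j$ for all $j$, and that $G'$ is obtained from $\lambda'$ with the same $U$. Then $\sum_k\lambda'_k\Pr[G[k]\ne G'[k]]\le22K\|\lambda-\lambda'\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\theta=e^{n_g+U}$. Then $g\in G$ exactly when $\theta>\Lambda_{g-1}$, and $n_k\le n_g$ exactly when $\Lambda_k<e\theta$. The sizes $k$ with $\Lambda_k<e\theta$ have total weight less than $e\theta$. The variable $\ln\theta$ is uniform on $(\ln\Lambda_g-1,\ln\Lambda_g]$, so $\theta$ has density $1/\theta$ on its range. The sum is therefore at most
\[ \E\big[e\theta\cdot\mathbf 1\{\theta>\Lambda_{g-1}\}\big]\le e\int_{\Lambda_{g-1}}^{\Lambda_g}d\theta=e\lambda_g. \]

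(b) We have $g\in G[k]$ exactly when $\max(n_g,n_k-1)>\max(n_{g-1},n_k-1)$. So if $G[k]\ne G'[k]$, there is an index $j$ with $n_j\ne n'_j$ for which $n_j\ge n_k$ or $n'_j\ge n'_k$. (If $n_k\ne n'_k$, take $j=k$.) It follows that $\Lambda_k<e\Lambda_j$ or $\Lambda'_k<e\Lambda'_j$, and in either case $\Lambda'_k\le4e\Lambda'_j$.

For fixed $j$, the sizes $k$ with $\Lambda'_k\le4e\Lambda'_j$ have total $\lambda'$-weight at most $4e\Lambda'_j$. Moreover,
\[ \Pr[n_j\ne n'_j]\le|\ln\Lambda_j-\ln\Lambda'_j|\le2\|\lambda-\lambda'\|_1/\Lambda'_j. \]
Multiplying and summing over $j$ gives the bound $8eK\|\lambda-\lambda'\|_1$, and $8e<22$.
\end{proof}

\subsection{Learning the Weights}

Lemma~\ref{lem:sample}(a) controls a weighted average over the cache sizes. To control each size separately, we raise the weight of any size that is paying too much. Let $F(K)=600K^3\log2K$.

\begin{proposition}\label{prop:finite}
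Fix $K$. Starting at any time and from any nested caches, the guides can be chosen online so that, for every $k\le K$ and up to any fixed later time, the expected number of misses of $S_k$ is at most $\frac72\sum_ta_k(t)+F(K)$.
\end{proposition}

\begin{proof}
Number the requests $1,2,\ldots$ from the starting time, and draw $U$ once. Start with $\lambda_k(1)=1$ for all $k\le K$, and obtain $G_t$ from $\lambda(t)$ and $U$. Define
\[ x_k(t)=\sum_g\Pr[g\in G_t[k]]\,a_g(t),\qquad s_k(t)=K^2\Pr[G_t[k]\ne G_{t-1}[k]], \]
with $s_k(1)=0$. With $\delta=1/(550K^3)$, update the weights by
\[ \lambda_k(t+1)=\lambda_k(t)(1+z_k(t)),\qquad z_k(t)=\delta\big(x_k(t)+s_k(t)-3a_k(t)\big). \]
The weights can be computed online and do not depend on the value of $U$. Since $x_k\le K$ and $s_k\le K^2$, we have $|z_k|\le1/100$. By Lemma~\ref{lem:guides}, the expected number of misses of $S_k$ up to time $T$ is at most
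\begin{equation}\label{eq:charge}
\sum_{t\le T}\big(x_k(t)+s_k(t)\big)+K^2.
\end{equation}

Put $\alpha_t=\sum_k\lambda_k(t)a_k(t)$ and $\beta_t=\sum_k\lambda_k(t)s_k(t)$. Lemma~\ref{lem:sample}(a) gives $\sum_k\lambda_k(t)x_k(t)\le e\alpha_t$. Hence $\|\lambda(t+1)-\lambda(t)\|_1\le\delta(6\alpha_t+\beta_t)$, and Lemma~\ref{lem:sample}(b) gives
\[ \beta_{t+1}\le22K^3\delta(6\alpha_t+\beta_t)=\frac{6\alpha_t+\beta_t}{25}. \]
Summing over $t$ and using $\beta_1=0$, we find $\sum_{t\le T}\beta_t\le\frac14\sum_{t\le T}\alpha_t$. The total weight therefore does not exceed its initial value:
\[ \sum_k\lambda_k(T+1)-K\le\delta\Big(e+\frac14-3\Big)\sum_{t\le T}\alpha_t\le0. \]

In particular, $\sum_{t\le T}\ln(1+z_k(t))\le\ln K$ for each $k$. Since $\ln(1+z)\ge z-|z|/100$ for $|z|\le1/100$, this implies
\[ 0.99\sum_{t\le T}\big(x_k(t)+s_k(t)\big)\le3.03\sum_{t\le T}a_k(t)+\frac{\ln K}{\delta}. \]
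Substituting into \eqref{eq:charge} finishes the proof.
\end{proof}

\section{Proofs of Upper Bounds}

We now deduce the upper bounds of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\kappa+1$. If $r>\log k$, the first bound in Proposition~\ref{prop:upper} is $O(\kappa\cdot\OPT)$. Otherwise, the definition of $\kappa$ says that fewer than $2^r\OPT$ predictions are off by $rk$ or more. By Lemma~\ref{lem:exc} they form a $2rk$-exception set, so the second bound is $O(r\cdot\OPT)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loss}]
If $\kappa>1$, then at least $2^\kappa\OPT$ predictions each have loss at least $\ell^*(\kappa k)$. Hence $2^\kappa\ell^*(\kappa k)\le\eta_\ell/\OPT\le\eps$. In all cases, then, $\kappa\le\rho_\ell(k,\eps)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
Run in stages $K=1,2,4,\ldots$. Stage $K$ applies Proposition~\ref{prop:finite} afresh. It ends as soon as each of $\cA_1,\ldots,\cA_K$ has missed at least $2F(2K)$ times during the stage. Once the random choices of the $\cA_g$ are fixed, the stages are determined by the input. Fix a size $k$.

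Consider first a stage with $K<k$. Some $\cA_j$ with $j\le K$ misses at most $2F(2K)$ times in this stage. Since $S_k$ misses only when $S_j$ does, it misses at most $7F(2K)+F(K)$ times in expectation. These bounds sum to $O(F(2k))$ over all such stages.

In a stage with $K\ge k$, the expected number of misses of $S_k$ is at most $7/2$ times that of $\cA_k$, plus $F(K)$. For the first such stage, $F(K)\le F(2k)$. For each later one, $F(K)$ is at most half the number of misses of $\cA_k$ in the preceding stage.

In total, $S_k$ misses at most $4\sum_ta_k(t)+O(F(2k))$ times in expectation. Averaging over the random choices of the $\cA_g$ and converting misses to evictions gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stack}]
Apply Theorem~\ref{thm:stack} with $\cA_k$ equal to \Pools{} for cache size $k$. For the second statement, let $\cA_k$ be the $H_k$-competitive algorithm \textsc{Equitable} \cite{ACN00}.
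\end{proof}

\section{Randomized Lower Bound}

It remains to prove Theorem~\ref{thm:lower}. The main step turns any sufficiently long list of large errors into a hard input, whatever the signs of the errors and the sizes of the gaps.

\begin{lemma}\label{lem:hard}
Let $r\ge2$ and $N\ge1$ be integers with $2^r<k$. Suppose we are given a list of $2^r\lceil N/2\rceil$ pairs $(a,b)$ of positive integers, each with $|a-b|\ge(r+2)k$. Then there is a distribution over inputs with the following properties.
\begin{enumerate}
\item Every input in the support has $\OPT=N$.
\item In every such input, the inexact predictions can be matched to distinct entries $(a,b)$ of the list, so that the predicted gap is $a$ and the true gap lies between $a$ and $b$.
\item Every online algorithm has expected cost at least $rN/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use pages $P_1,\ldots,P_k$ and $Q$, and we call $P_1,\ldots,P_{2^r}$ the \emph{suspects}. Note that $P_k$ is not a suspect. The input consists of $\lceil N/2\rceil$ blocks, each of which uses its own $2^r$ entries $(a_i,b_i)$ of the list. For each block, choose distinct integers $d_i$ with
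\begin{equation}\label{eq:offset}
\min(a_i,b_i)\le d_i\le\max(a_i,b_i)-(r+1)k.
\end{equation}
Each range contains more than $k>2^r$ integers, so the $d_i$ can be chosen greedily. The block has four steps.
\begin{enumerate}
\item[(i)] Request $P_1,\ldots,P_k$ in order.
\item[(ii)] Make $\max_id_i$ requests, the last one at a time we call $T-1$. At time $T-d_i$, request $P_i$ with predicted gap $a_i$. At the other times, request $P_k$.
\item[(iii)] Draw a fresh uniformly random ordering $\pi(1),\ldots,\pi(2^r)$ of the suspects, and make $r$ \emph{passes}. Pass $j$ requests $Q$, then the non-suspects among the $P_i$ in order, and then $\pi(1),\ldots,\pi(2^r-2^{r-j})$.
\item[(iv)] Request $P_1,\ldots,P_k$ in order. If $N$ is odd, omit this step from the last block.
\end{enumerate}
All predictions other than those specified in step (ii) are exact. The length of every step and every pass is deterministic.

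\emph{The optimum.} An offline algorithm can evict $\pi(2^r)$ at the first request to $Q$ in a block, and evict $Q$ when $\pi(2^r)$ returns in step (iv). This costs two per full block and one for a shortened block, or $N$ in total. Conversely, the interval from the start of a block to its first request to $Q$ contains $k+1$ distinct pages. So does the interval from the last request to $Q$ in a full block to the end of that block. These intervals are disjoint because $r\ge2$, and each forces an eviction. Hence $\OPT=N$.

\emph{The errors.} Each pass has at most $k$ requests. So the next arrival of $P_i$ after time $T-d_i$ lies in $[T,\,T+(r+1)k]$. This remains true when that arrival is $n+1$, in a shortened block. By \eqref{eq:offset}, the true gap lies between $a_i$ and $b_i$.

\emph{The online cost.} The predictions reveal nothing about $\pi$ beyond what the requests have already revealed. Indeed, a page requested in pass $j<r$ returns in the same position of pass $j+1$. Every other prediction is also a fixed function of the current time and the requested page.

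Consider a lazy online algorithm just before pass $j$, and condition on everything so far. Its cache is full, and one of the $k+1$ pages is absent. If that page is $Q$, a non-suspect, or a suspect already requested in step (iii) of this block, then pass $j$ requests it. Otherwise it is one of the $2^{r-j+1}$ remaining suspects, and pass $j$ requests a uniformly random half of these. In both cases the pass causes an eviction with probability at least $1/2$. The expected cost is thus at least $\frac r2\lceil N/2\rceil\ge rN/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Write $\kappa=\kappa(I)$ and $N=\OPT(I)$. If $\kappa<4$, take $I'=I$. Otherwise, apply Lemma~\ref{lem:hard} with $r=\kappa-2$, which satisfies $r\ge2$ and $2^r<k$. For the list, take the gap pairs of predictions of $I$ that are off by at least $\kappa k$. There are at least $2^\kappa N$ of these, which is enough. Every input in the support is dominated by $I$ and has optimum $N$. On one of them, the expected cost of $\cA$ is at least $(\kappa-2)N/4\ge\kappa N/8$.

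(b) Write $\rho=\rho_\ell(k,\eps)$. If $\rho<4$, it suffices to note that the ratio is at least $1$ on perfectly predicted inputs with large optimum. Otherwise $\ell^*(\rho k)\le2^{-\rho}\eps$. Since $\eps>0$, there is a pair $(a,b)$ with $|a-b|\ge\rho k$ and $\ell(a,b)\le2^{2-\rho}\eps$. Apply Lemma~\ref{lem:hard} with $r=\rho-2$ to a list of copies of this pair. Every input in the support satisfies
\[ \eta_\ell\le2^r\lceil N/2\rceil\cdot2^{2-\rho}\eps\le\eps N=\eps\cdot\OPT. \]
On one of them, the expected cost of $\cA$ is at least $\rho N/8$. Letting $N\to\infty$ removes any additive constant.
\end{proof}

\begin{thebibliography}{FKLMSY91}

\bibitem[AACS87]{AACS87} A. Aggarwal, B. Alpern, A. K. Chandra, and M. Snir. A model for hierarchical memory. STOC 1987.

\bibitem[ABC17]{ABC17} P. Afshani, J. Barbay, and T. M. Chan. Instance-optimal geometric algorithms. \emph{Journal of the ACM} 64, 2017.

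\bibitem[ABE+23]{ABE23} A. Antoniadis, J. Boyar, M. Eli\'a\v{s}, L. M. Favrholdt, R. Hoeksma, K. S. Larsen, A. Polak, and B. Simon. Paging with succinct predictions. ICML 2023.

\bibitem[ACEPS20]{ACEPS20} A. Antoniadis, C. Coester, M. Eli\'a\v{s}, A. Polak, and B. Simon. Online metric algorithms with untrusted predictions. ICML 2020.

\bibitem[ACN00]{ACN00} D. Achlioptas, M. Chrobak, and J. Noga. Competitive analysis of randomized paging algorithms. \emph{Theoretical Computer Science} 234, 2000.

\bibitem[BB00]{BB00} A. Blum and C. Burch. On-line learning and the metrical task system problem. \emph{Machine Learning} 39, 2000.

\bibitem[BCKPV22]{BCKPV22} N. Bansal, C. Coester, R. Kumar, M. Purohit, and E. Vee. Learning-augmented weighted paging. SODA 2022.

\bibitem[Bla56]{Bla56} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6, 1956.

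\bibitem[CKNY08]{CKNY08} M. Chrobak, C. Kenyon, J. Noga, and N. E. Young. Incremental medians via online bidding. \emph{Algorithmica} 50, 2008.

\bibitem[CN00]{CN00} M. Chrobak and J. Noga. Competitive algorithms for relaxed list update and multilevel caching. \emph{Journal of Algorithms} 34, 2000.

\bibitem[CTT26]{CTT26} C. Coester, A. Tudose, and A. Turoczy. Learning-augmented online minimization with dual predictions. arXiv:2606.05380.

\bibitem[EKS21]{EKS21} Y. Emek, S. Kutten, and Y. Shi. Online paging with a vanishing regret. ITCS 2021.

\bibitem[FKLMSY91]{FKLMSY91} A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator, and N. E. Young. Competitive paging algorithms. \emph{Journal of Algorithms} 12, 1991.

\bibitem[LV18]{LV18} T. Lykouris and S. Vassilvitskii. Competitive caching with machine learned advice. ICML 2018.

\bibitem[MGST70]{MGST70} R. L. Mattson, J. Gecsei, D. R. Slutz, and I. L. Traiger. Evaluation techniques for storage hierarchies. \emph{IBM Systems Journal} 9, 1970.

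\bibitem[Roh20]{Roh20} D. Rohatgi. Near-optimal bounds for online caching with machine learned advice. SODA 2020.

\bibitem[SPDD24]{SPDD24} D. Skachkov, D. Ponomaryov, Y. Dorn, and A. Demin. Learning-augmented online caching: new upper bounds. arXiv:2410.01760.

\bibitem[SPDD26]{SPDD26} D. Skachkov, D. Ponomaryov, Y. Dorn, and A. Demin. Optimal consistency, robustness, and smoothness for learning-augmented caching. arXiv:2612.49603.

\bibitem[Wei20]{Wei20} A. Wei. Better and simpler learning-augmented online caching. APPROX 2020.

\end{thebibliography}

\end{document}
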